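\documentclass[a4paper,11pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[round]{natbib}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{assR}{Assumption (R)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\VaR}{\operatorname{VaR}}
\newcommand{\RVaR}{\operatorname{RVaR}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}

\title{Scoring Functions for Range Value at Risk:\\ A First-Order Proof}
\author{Claude}
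\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Range Value at Risk (RVaR) averages the quantiles of a distribution between two levels.
Fissler and Ziegel proved that it can be elicited together with the two quantiles at these levels, and they determined the strictly consistent scoring functions for this triplet.
We give a short, self-contained proof of both parts of their result.
Sufficiency is read off from one identity, which splits the excess expected score into three non-negative terms.
For necessity, we evaluate the first-order condition at distribution functions which are constant or linear near the two quantile forecasts. Three such tests determine the score.
The expected score is differentiated only once, and two of the original richness conditions are not needed.
\end{abstract}

\noindent
\textit{MSC2020 classes:} 62C99; 62P05; 91G70

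\section{Introduction}

Value at Risk (VaR) ignores the size of extreme losses, whereas Expected Shortfall (ES) can be driven by a single one.
Range Value at Risk, $\RVaR_{\alpha,\beta}$, was put forward by \citet{Cont2010} as a robust risk measure between the two.
For $\beta=1-\alpha$ it is the trimmed mean.

Competing forecasts of a risk measure are ranked by their average scores.
For the ranking to be meaningful, the correct forecast should be the only minimiser of the expected score.
A scoring function with this property is \emph{strictly consistent}, and a functional which has one is \emph{elicitable} \citep{Osband1985,Gneiting2011}.
On its own, RVaR is not elicitable \citep{WangWei2020}.
The main result of \citet{FZ2019a} is that the triplet $(\VaR_\alpha,\VaR_\beta,\RVaR_{\alpha,\beta})$ is.
It has two parts: an explicit family of scores is strictly consistent (their Theorem 3.2), and under regularity conditions there are no others (their Theorem 3.5).

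Their proof of the first part is brief, given the consistency of quantile scores and a formula for RVaR with corrections for atoms. \citet{FrongilloKash2021} extend this part to linear combinations of Bayes risks.
Most of the work lies in the second part.
There, Osband's principle \citep[Theorem 3.2]{FZ2016} expresses the gradient of the expected score through an unknown $3\times3$ matrix function.
The six off-diagonal entries are eliminated by the symmetry of the Hessian and an assumption on how the densities vary.
A second use of the symmetry gives differential equations for the diagonal entries, whose signs and zeros are then analysed.
Finally, the score is recovered by the path integration result of \citet[Proposition 1]{FZ2019b}.
Second-order conditions also underlie the related characterisations of \citet{FMW2021} and \citet{Navas2026}.
We know of no proof for the RVaR triplet that avoids them.

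We prove both parts from scratch.
For the first, the quantile transform yields an exact formula for the excess expected score, valid with or without atoms (Lemma \ref{lem:excess}).
The larger gain is in the second part (Theorem \ref{thm:necessity}).
The point is that the first-order condition survives uniform limits of distribution functions, although second derivatives, which involve densities, do not.
We may therefore insert distribution functions that are \emph{flat} near the quantile forecasts, even if the given class contains none.
Flat pieces switch off the columns of the unknown matrix, so these can be found one at a time, each from the same short calculus lemma.
The formula for the excess score then supplies convexity and monotonicity.
No Hessian appears, and the resulting theorem has weaker hypotheses than the original (Corollary \ref{cor:original}).

Several ingredients are known.
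The scores and the identification function are those of \citet{FZ2019a}, as is the device that extends monotonicity to the whole line at the end of our proof.
The quantile transform is a standard tool for ES \citep{AcerbiTasche2002}, and a splitting into quantile terms and a Bregman term occurs in the proof of \citet[Theorem 5.2]{FZ2016}.
The first-order condition in Step 2 below is the principle of \citet{Osband1985} and \citet{FZ2016}, which we reprove in a few lines; \citet{Navas2026} also treats it as a factorisation of affine maps.
Lemma \ref{lem:gradient} is a form of the integration by parts behind the representation of \citet{Savage1971}.
The passage from expected to realised scores by approximating point masses follows \citet{FZ2016}.

Section \ref{sec:notation} fixes the notation and Section \ref{sec:results} contains the proofs.
The Appendix records the original assumptions and two points concerning their interpretation.

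\section{Notation and Definitions}\label{sec:notation}

\subsection{Quantiles and Range Value at Risk}

Let $\F_0$ be the set of all distribution functions on $\R$.
For $F\in\F_0$ and $u\in(0,1)$ put $q_u(F)=\{v\in\R\,|\,F(v-)\le u\le F(v)\}$ and $\VaR_u(F)=\min q_u(F)$.
We write $\F^u$ for the class of those $F$ for which $q_u(F)$ is a single point.
When $F$ is understood, we abbreviate $Q(u)=\VaR_u(F)$.
The map $Q$ carries Lebesgue measure on $(0,1)$ to $F$, and
\begin{equation}\label{eq:galois}
Q(u)\le v\quad\Longleftrightarrow\quad u\le F(v).
\end{equation}
Throughout, $0<\alpha<\beta<1$ are fixed, and $\alpha_1=\alpha$, $\alpha_2=\beta$, $c=\beta-\alpha$.
The index $r$ ranges over $\{1,2\}$.

\begin{defn}
For $F\in\F_0$, let $\RVaR_{\alpha,\beta}(F)=c^{-1}\int_\alpha^\beta Q(u)\dint u$, and let
\[
T(F)=\big(\VaR_\alpha(F),\VaR_\beta(F),\RVaR_{\alpha,\beta}(F)\big).
\]
\end{defn}

Since $Q$ is increasing, $T$ takes values in $\A_0=\{x\in\R^3\,|\,x_1\le x_3\le x_2\}$.
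The interior of $\A_0$ is the convex set $\Omega=\{x\in\R^3\,|\,x_1<x_3<x_2\}$.

\subsection{Consistency and elicitability}

Let $\F\subseteq\F_0$ and $T(\F)\subseteq\A\subseteq\R^3$.
A map $S\colon\A\times\R\to\R$ is \emph{$\F$-integrable} if $S(x,\cdot)$ is $F$-integrable for all $x\in\A$ and $F\in\F$.
We then write $\bar S(x,F)=\int S(x,y)\dint F(y)$, and likewise for vector-valued maps.
Gradients are taken in $x$, and $e_1,e_2,e_3$ is the standard basis of $\R^3$.

\begin{defn}
An $\F$-integrable map $S$ is \emph{$\F$-consistent} for $T$ if $\bar S(x,F)\ge\bar S(T(F),F)$ for all $x\in\A$ and $F\in\F$.
It is \emph{strictly $\F$-consistent} if, in addition, equality forces $x=T(F)$.
If such a strictly consistent $S$ exists, $T$ is \emph{elicitable} on $\F$.
\end{defn}

\section{Elicitability and characterisation results}\label{sec:results}

The identification function $V\colon\R^3\times\R\to\R^3$ of the triplet has components
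\[
V_r(x,y)=\one\{y\le x_r\}-\alpha_r,\qquad
V_3(x,y)=x_3+\frac1c\sum_{r}(-1)^r\big((x_r-y)^+-\alpha_rx_r\big).
\]
It is bounded in $y$, and $V_3$ is continuous.

\begin{prop}\label{prop:V}
For $F\in\F_0$ and $x\in\R^3$,
\begin{equation}\label{eq:Vbar}
\bar V_r(x,F)=F(x_r)-\alpha_r,\qquad
\bar V_3(x,F)=x_3+\frac1c\Big(\alpha x_1-\beta x_2+\int_{x_1}^{x_2}F(v)\dint v\Big).
\end{equation}
If $F\in\F^\alpha\cap\F^\beta$ and $\bar V(x,F)=0$, then $T(F)=x$.
\end{prop}

\begin{proof}
For \eqref{eq:Vbar}, use $(x_2-y)^+-(x_1-y)^+=\int_{x_1}^{x_2}\one\{y\le v\}\dint v$.
If $F(x_r)=\alpha_r$, then $x_r$ is the unique $\alpha_r$-quantile, and \eqref{eq:galois} gives $\int(x_2-y)^+-(x_1-y)^+\dint F(y)=\beta x_2-\alpha x_1-\int_\alpha^\beta Q(u)\dint u$.
Hence $\bar V_3(x,F)=x_3-\RVaR_{\alpha,\beta}(F)$.
\end{proof}

Let $I\subseteq\R$ be an interval with $T(\F)\subseteq I^3$.
Given $\phi,\phi'\colon I\to\R$ and measurable $g_1,g_2,a\colon\R\to\R$, consider the score on $I^3\times\R$ defined by
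\begin{equation}\label{eq:S}
\begin{aligned}
S(x,y)={}&\sum_r\Big(\big(\one\{y\le x_r\}-\alpha_r\big)g_r(x_r)-\one\{y\le x_r\}g_r(y)\Big)\\
&+\phi'(x_3)V_3(x,y)-\phi(x_3)+a(y),
\end{aligned}
\end{equation}
and put $G_{r,w}(v)=g_r(v)+(-1)^r\phi'(w)v/c$ for $w\in I$.
The following identity requires neither convexity nor monotonicity.

\begin{lem}\label{lem:excess}
Let $S$ at \eqref{eq:S} be $\F$-integrable, with $g_1,g_2$ bounded on compact subsets of $I$.
For $x\in I^3$, $F\in\F$ and $t=T(F)$,
\begin{equation}\label{eq:excess}
\begin{aligned}
\bar S(x,F)-\bar S(t,F)={}&\sum_r\int_{\alpha_r}^{F(x_r)}\big(G_{r,x_3}(x_r)-G_{r,x_3}(Q(u))\big)\dint u\\
&+\phi(t_3)-\phi(x_3)-\phi'(x_3)(t_3-x_3).
\end{aligned}
\end{equation}
The integrals are oriented. Inside the $r$th range of integration, $Q(u)$ lies between $t_r$ and $x_r$.
\end{lem}

\begin{proof}
By \eqref{eq:galois}, $t_r\le Q(u)\le x_r$ if $\alpha_r<u\le F(x_r)$, and $x_r<Q(u)\le t_r$ if $F(x_r)<u\le\alpha_r$.
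This is the last assertion.
Write $G_r=G_{r,x_3}$ and substitute $y=Q(u)$ in \eqref{eq:S}, so that $\one\{y\le x_r\}=\one\{u\le F(x_r)\}$:
\begin{align*}
S(x,Q(u))={}&\sum_r\big(\one\{u\le F(x_r)\}-\one\{u\le\alpha_r\}\big)\big(G_r(x_r)-G_r(Q(u))\big)\\
&+\sum_r\big(\one\{u\le\alpha_r\}-\alpha_r\big)G_r(x_r)\\
&+\phi'(x_3)\big(x_3-\one\{\alpha<u\le\beta\}Q(u)/c\big)-\phi(x_3)+b(u).
\end{align*}
Here $b(u)=a(Q(u))-\sum_r\one\{u\le\alpha_r\}g_r(Q(u))$ does not depend on $x$, and the other terms on the right are bounded in $u$.
Integrate over $(0,1)$.
The first line gives the sum in \eqref{eq:excess}, which vanishes at $x=t$.
The second gives $0$, and the third gives $\phi'(x_3)(x_3-t_3)-\phi(x_3)+\int_0^1 b(u)\dint u$.
Now subtract the value at $x=t$.
\end{proof}

\begin{thm}[\citealp{FZ2019a}, Theorem 3.2]\label{thm:sufficiency}
The score \eqref{eq:S} is $\F$-consistent for $T$ provided that
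\begin{enumerate}[(i)]
\item $\phi$ is convex and $\phi'$ is a subgradient of $\phi$;
\item $G_{1,w}$ and $G_{2,w}$ are increasing on $I$ for every $w\in I$;
\item $y\mapsto a(y)-\sum_r\one\{y\le x_r\}g_r(y)$ is $\F$-integrable for all $x_1,x_2\in I$.
\end{enumerate}
If the convexity in (i) and the monotonicity in (ii) are strict, then the score is strictly consistent on $\F\cap\F^\alpha\cap\F^\beta$.
\end{thm}

\begin{proof}
By (ii) and (iii), Lemma \ref{lem:excess} applies.
Both integrals in \eqref{eq:excess} are non-negative by (ii), and so is the second line by (i).
In the strict case, the second line is positive unless $x_3=t_3$.
If $x_r\notin q_{\alpha_r}(F)$, then $F(x_r)<\alpha_r$ or $F(x_r-)>\alpha_r$.
In either case $Q(u)\ne x_r$ on a subinterval of positive length of the $r$th range of integration, so the $r$th integral is positive.
\end{proof}

\begin{rem}
Take $I=\R$, $g_r(v)=v$, $\phi(v)=c\log\cosh v$ and $a(y)=2\min(y,0)$.
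Then $G_{r,w}$ has slope $1+(-1)^r\tanh w>0$, and the function in (iii) is bounded.
Thus $T$ is elicitable on all of $\F^\alpha\cap\F^\beta$, without moment conditions.
\end{rem}

We turn to the converse. It rests on the following observation.

\begin{lem}\label{lem:gradient}
Let $\eta\colon\Omega\to\R^3$ be continuous and $m\in\{1,2,3\}$.
Suppose that near each point of $\Omega$ the field $(x_m-\tau)\eta(x)$ is a gradient for two different numbers $\tau$.
Then $\eta(x)=\psi(x_m)e_m$ on $\Omega$ for a continuous function $\psi\colon\R\to\R$.
\end{lem}

\begin{proof}
Taking linear combinations, we have $\eta=\nabla f$ and $x_m\eta=\nabla \tilde f$ on a small ball.
Then $\nabla(x_mf-\tilde f)=fe_m$.
So $x_mf-\tilde f$ depends only on $x_m$, and hence so does its derivative $f$.
Therefore $\eta=\nabla f$ has the asserted form on the ball.
The form is global because every section $\{x\in\Omega\,|\,x_m=v\}$ is non-empty and convex.
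\end{proof}

The only richness condition we need is that $\F$ can approximate point masses.

\begin{assR}
The class $\F\subseteq\F^\alpha\cap\F^\beta$ is convex and its members are continuous.
There are sequences $(F^y_n)_{n\in\mathbb N}$ in $\F$, one for each $y\in\R$, such that $F^y_n\to\delta_y$ weakly for every $y$, and $\bar S(x,F_n^y)\to S(x,y)$ for Lebesgue almost every $(x,y)\in\A\times\R$.
\end{assR}

\begin{thm}\label{thm:necessity}
Let $T(\F)\subseteq\A\subseteq\A_0$, and let $S\colon\A\times\R\to\R$ be strictly $\F$-consistent for $T$.
Suppose that (R) holds and that $\bar S(\cdot,F)$ is continuously differentiable on $\interior(\A)$ for every $F\in\F$.
Then $\interior(\A)=\Omega$, and $S$ agrees almost everywhere with a score of the form \eqref{eq:S} which satisfies (i)--(iii) on $I=\R$.
Here $\phi\in C^2(\R)$ is strictly convex, and all $G_{r,w}\in C^1(\R)$ are strictly increasing.
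\end{thm}

\begin{proof}
Let $\Pc$ be the set of all continuous distribution functions.

\smallskip\noindent
\emph{Step 1: Richness.}
The weak closure of $\F$ is convex and contains all point masses, so it is $\F_0$.
Weak convergence to a continuous distribution function is uniform.
Thus, by \eqref{eq:Vbar}, for each $P\in\Pc$ there are $F_n\in\F$ with $\bar V(\cdot,F_n)\to\bar V(\cdot,P)$ locally uniformly.

Fix $x\in\Omega$.
By \eqref{eq:Vbar}, $\bar V(x,P)$ is an invertible affine function of $(P(x_1),\mu,P(x_2))$, where $\mu$ is the average of $P$ over $[x_1,x_2]$.
As $P$ ranges over $\Pc$, this triple takes every strictly increasing value in $(0,1)^3$.
The affine function vanishes at one such value, namely $(\alpha,\mu_0,\beta)$ with $\mu_0=\big(\alpha(x_3-x_1)+\beta(x_2-x_3)\big)/(x_2-x_1)$.
Hence the closure of the convex set $\{\bar V(x,F)\,|\,F\in\F\}$ is a neighbourhood of $0$ in $\R^3$, and so is the set itself.
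In particular, $x\in T(\F)$ by Proposition \ref{prop:V}.
This shows $\Omega\subseteq T(\F)$ and $\interior(\A)=\Omega$.

\smallskip\noindent
\emph{Step 2: The first-order condition.}
Fix $x\in\Omega$.
On the convex cone of positive multiples $H$ of members of $\F$, the maps $\bar V(x,\cdot)$ and $\nabla\bar S(x,\cdot)$ are additive and positively homogeneous.
The first is onto $\R^3$ by Step 1.
The second vanishes wherever the first does, by Proposition \ref{prop:V} and consistency.
If $\bar V(x,H)=\bar V(x,H')$, choose $H''$ with $\bar V(x,H'')=-\bar V(x,H)$.
Considering $H+H''$ and $H'+H''$ gives $\nabla\bar S(x,H)=-\nabla\bar S(x,H'')=\nabla\bar S(x,H')$.
So $\nabla\bar S(x,H)$ is a function of $\bar V(x,H)$, which is additive and positively homogeneous, hence linear:
\begin{equation}\label{eq:osband}
\nabla\bar S(x,F)=\sum_{i=1}^3\bar V_i(x,F)\,h_i(x),\qquad F\in\F,
\end{equation}
with vectors $h_i(x)\in\R^3$.
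These are continuous in $x$, since near any point we can solve for them using three members of $\F$ whose vectors $\bar V(x,F)$ are linearly independent.

A locally uniform limit of continuous gradient fields is a gradient, as its integrals along closed polygons vanish.
By Step 1, therefore,
\begin{equation}\label{eq:key}
\sum_{i=1}^3\bar V_i(\cdot,P)\,h_i\quad\text{is a gradient on $\Omega$ for \emph{every} $P\in\Pc$.}
\end{equation}

\smallskip\noindent
\emph{Step 3: Three tests.}
Let $x^*\in\Omega$ and $\tau\in(x_1^*,x_2^*)$.
Choose $P\in\Pc$ which equals $\alpha$ near $x_1^*$, equals $\beta$ near $x_2^*$, and spreads the intermediate mass uniformly over a short interval centred at $\tau$.
By \eqref{eq:Vbar}, $\bar V(x,P)=(0,0,x_3-\tau)$ near $x^*$.
So \eqref{eq:key} and Lemma \ref{lem:gradient} give $h_3(x)=\phi''(x_3)e_3$ for some $\phi\in C^2(\R)$.

Put $k_r(x)=h_r(x)-(-1)^r\phi'(x_3)e_r/c$.
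By \eqref{eq:Vbar}, $\partial_r\bar V_3=(-1)^r\bar V_r/c$ and $\partial_3\bar V_3=1$, so for all $P\in\Pc$
\begin{equation}\label{eq:split}
\sum_{i=1}^3\bar V_i(x,P)\,h_i(x)=\nabla\big(\phi'(x_3)\bar V_3(x,P)-\phi(x_3)\big)+\sum_r\bar V_r(x,P)\,k_r(x).
\end{equation}
By \eqref{eq:key}, the last sum is a gradient.
For $\tau\in\R$ and small $\varepsilon>0$, choose $P\in\Pc$ with $P(v)=\alpha+\varepsilon(v-\tau)$ near $x_1^*$ and $P=\beta$ near $x_2^*$.
The last sum then equals $\varepsilon(x_1-\tau)k_1(x)$ near $x^*$.
So Lemma \ref{lem:gradient} gives $k_1(x)=g_1'(x_1)e_1$ for some $g_1\in C^1(\R)$.
With the roles of the two quantiles exchanged, $k_2(x)=g_2'(x_2)e_2$ for some $g_2\in C^1(\R)$.

\smallskip\noindent
\emph{Step 4: The score.}
By (R) and Fubini's theorem, there is $z\in\Omega$ with $\bar S(z,F_n^y)\to S(z,y)$ for almost every $y$.
Define $S^*$ on $\R^3\times\R$ by \eqref{eq:S}, with these $\phi,g_1,g_2$ and with $a$ chosen so that $S^*(z,\cdot)=S(z,\cdot)$.
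Then
\[
S^*(x,y)-S^*(z,y)=\sum_r\int_{z_r}^{x_r}\big(\one\{y\le v\}-\alpha_r\big)g_r'(v)\dint v
+\Big[\phi'(\xi_3)V_3(\xi,y)-\phi(\xi_3)\Big]_{\xi=z}^{\xi=x}
\]
is bounded and continuous in $y$.
In particular $S^*$ is $\F$-integrable, which is (iii).
Integrating against $F\in\F$ and comparing with \eqref{eq:osband} and \eqref{eq:split} shows that $\nabla\bar S^*(\cdot,F)=\nabla\bar S(\cdot,F)$ on $\Omega$.
The two expected scores agree at $z$, so $\bar S^*=\bar S$ on $\Omega\times\F$.
Take $F=F^y_n$ and let $n\to\infty$ to obtain $S(x,y)-S(z,y)=S^*(x,y)-S^*(z,y)$ almost everywhere on $\Omega\times\R$.
As $\A\setminus\Omega$ is a null set, $S=S^*$ almost everywhere.

\smallskip\noindent
\emph{Step 5: Convexity and monotonicity.}
Every $t\in\Omega$ equals $T(F)$ for some $F\in\F$.
By strict consistency and Step 4, the right-hand side of \eqref{eq:excess} is then positive for all $x\in\Omega\setminus\{t\}$.
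Taking $x=(t_1,t_2,x_3)$, with $t_1$ small and $t_2$ large, we get $\phi(t_3)>\phi(x_3)+\phi'(x_3)(t_3-x_3)$ for all $x_3\ne t_3$.
Thus $\phi$ is strictly convex.

Taking $x=(x_1,t_2,t_3)$ with $t_1<x_1<t_3$, we see that $G_{1,t_3}$ cannot be weakly decreasing on $[t_1,x_1]$.
Its continuous derivative is therefore positive on a dense subset of $(-\infty,t_3)$, so $G_{1,t_3}$ is strictly increasing on this half-line.
For any $w$ and any $t_3>w$, the difference $G_{1,w}-G_{1,t_3}$ is linear with slope $(\phi'(t_3)-\phi'(w))/c>0$.
Letting $t_3\to\infty$ shows that $G_{1,w}$ is strictly increasing on $\R$.
For $G_{2,w}$, argue in the same way with $x=(t_1,x_2,t_3)$, $t_3<t_2<x_2$, and $t_3\to-\infty$.
\end{proof}

The original statement follows at once. Its assumptions are recalled in the Appendix.

\begin{cor}\label{cor:original}
Let $\F\subseteq\F^\alpha\cap\F^\beta$ be a convex class of continuous distribution functions satisfying (F1), and let $T(\F)\subseteq\A\subseteq\A_0$.
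Then every strictly $\F$-consistent $S\colon\A\times\R\to\R$ satisfying (VS1) and (S2) has the form given in Theorem \ref{thm:necessity}, and $\phi'$ is bounded.
In particular, Theorem 3.5 of \citet{FZ2019a} holds, and it does so without (V4) and with (V1) reduced to the convexity of $\F$.
\end{cor}

\begin{proof}
Assumption (F1) provides sequences $F_n^y\to\delta_y$, each supported in a compact set.
On that set $S(x,\cdot)$ is bounded, and by (VS1) it is continuous at $y$ for almost every $(x,y)$.
This gives (R), while (S2) includes continuous differentiability.
Finally, $G_{r,w}'(0)\ge0$ yields $-cg_2'(0)\le\phi'(w)\le cg_1'(0)$ for all $w$.
\end{proof}

\begin{rem}
By Step 1, approximating all point masses rules out bounded action domains.
Suppose instead that (R) is assumed only for $y$ in an open interval $I$, and that $\A$ lies in the closure of $\A_0\cap I^3$.
The same proof, with $\Omega\cap I^3$ in place of $\Omega$ and with $\Pc$ restricted to distributions on $I$, gives the representation almost everywhere on $\A\times I$, with (i)--(iii) holding on $I$.
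\end{rem}

\section*{Appendix}

Theorem 3.5 of \citet{FZ2019a} concerns a class $\F$ of distributions with continuous, strictly positive densities.
Such distributions are continuous and have unique quantiles.
The remaining hypotheses come from \citet{FZ2016} and amount to the following.
\begin{description}
\item[(V1)] $\F$ is convex, and for each $x\in\interior(\A)$ the origin is interior to the convex hull of four vectors $\bar V(x,F)$ with $F\in\F$.
\item[(V4)] Among distributions with a given value $t\in\interior(\A)$ of $T$, the density at either of $t_1,t_2$ can be changed while the density at the other is kept fixed.
\item[(F1)] Each $\delta_y$ is the weak limit of a sequence in $\F$ whose supports lie in one compact set.
\item[(VS1)] For almost every $(x,y)$, both $V(x,\cdot)$ and $S(x,\cdot)$ are continuous at $y$.
\item[(S2)] Each $\bar S(\cdot,F)$ has a locally Lipschitz gradient and is twice continuously differentiable at $T(F)$ if this point is interior to $\A$.
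\end{description}

First, (F1) is incompatible with densities that are positive on all of $\R$, so one of the two requirements has to be relaxed.
Our proof makes no use of this conflict, and it covers both choices.
If (F1) is kept, Corollary \ref{cor:original} applies, for instance to the convex class $\F_1$ of distributions with a continuous density whose positivity set is a bounded open interval containing $0$.
If positivity is kept, Theorem \ref{thm:necessity} applies.
For instance, (R) holds for finite Gaussian mixtures, with $F_n^y=\mathcal N(y,1/n)$, whenever $S$ satisfies (VS1) and each $S(x,\cdot)$ is bounded by a polynomial.

Second, these assumptions are read with the convention of \citet[Definition 2.1]{FZ2016} that $S(x,\cdot)$ is locally bounded, and we used it in Corollary \ref{cor:original}.
It cannot be omitted.
Let $\rho(y)=\operatorname{sign}(y)|y|^{-1/2}$ with $\rho(0)=0$, and restrict $\F_1$ to those $F$ with $\int\rho\dint F=0$.
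This class is convex and still satisfies (F1), because a vanishing amount of mass near $0$ suffices to meet the constraint.
Adding $x_3\rho(y)$ to a strictly consistent score of the form \eqref{eq:S} changes no expected score.
But it makes the score differences essentially unbounded in $y$, so the representation fails.

\begin{thebibliography}{99}

\bibitem[Acerbi and Tasche(2002)]{AcerbiTasche2002}
C.~Acerbi and D.~Tasche.
On the coherence of expected shortfall.
\emph{Journal of Banking \& Finance}, 26:1487--1503, 2002.

\bibitem[Cont et~al.(2010)]{Cont2010}
R.~Cont, R.~Deguest, and G.~Scandolo.
Robustness and sensitivity analysis of risk measurement procedures.
\emph{Quantitative Finance}, 10:593--606, 2010.

\bibitem[Fissler et~al.(2021)]{FMW2021}
T.~Fissler, M.~Merz, and M.~V. W\"uthrich.
Deep quantile and deep composite model regression.
arXiv:2112.03075, 2021.

\bibitem[Fissler and Ziegel(2016)]{FZ2016}
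T.~Fissler and J.~F. Ziegel.
Higher order elicitability and Osband's principle.
\emph{The Annals of Statistics}, 44:1680--1707, 2016.

\bibitem[Fissler and Ziegel(2019a)]{FZ2019a}
T.~Fissler and J.~F. Ziegel.
Evaluating Range Value at Risk forecasts.
arXiv:1902.04489, 2019a.
Theorem numbers refer to the version with this title.
Published as: On the elicitability of range value at risk, \emph{Statistics \& Risk Modeling}, 2021, doi:10.1515/strm-2020-0037.

\bibitem[Fissler and Ziegel(2019b)]{FZ2019b}
T.~Fissler and J.~F. Ziegel.
Supplement to ``Erratum: Higher order elicitability and Osband's principle''.
arXiv:1901.08826, 2019b.

\bibitem[Frongillo and Kash(2021)]{FrongilloKash2021}
R.~Frongillo and I.~A. Kash.
Elicitation complexity of statistical properties.
\emph{Biometrika}, 108:857--879, 2021.

\bibitem[Gneiting(2011)]{Gneiting2011}
T.~Gneiting.
Making and evaluating point forecasts.
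\emph{Journal of the American Statistical Association}, 106:746--762, 2011.

\bibitem[Navas(2026)]{Navas2026}
P.~Navas.
Characterizing M-estimators using canonical divergences from information geometry.
arXiv:2611.18141, 2026.

\bibitem[Osband(1985)]{Osband1985}
K.~H. Osband.
\emph{Providing Incentives for Better Cost Forecasting}.
PhD thesis, University of California, Berkeley, 1985.

\bibitem[Savage(1971)]{Savage1971}
L.~J. Savage.
Elicitation of personal probabilities and expectations.
\emph{Journal of the American Statistical Association}, 66:783--801, 1971.

\bibitem[Wang and Wei(2020)]{WangWei2020}
R.~Wang and Y.~Wei.
Risk functionals with convex level sets.
\emph{Mathematical Finance}, 30:1337--1367, 2020.

\end{thebibliography}

\end{document}
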